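\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathbb K}
\newcommand{\sa}{\mathsf a}
\renewcommand{\sb}{\mathsf b}
\newcommand{\Fut}{\operatorname{Fut}}
\newcommand{\Past}{\operatorname{Past}}

\begin{document}

\title[Slice Implies Ribbon]{Slice Implies Ribbon for Odd Pretzel Knots\\ with Single-Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Slice-Ribbon Conjecture for odd pretzel knots with single-twists and any number of strands, and we list the slice knots in this family. The double branched cover determines the twist parameters up to order. A new obstruction, derived from the metabelian Reidemeister torsion of a slice disk, then determines their order. The second step uses only topological sliceness.
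\end{abstract}

\maketitle

\section{Introduction}

A knot is {\it slice} if it bounds a smooth disk in the 4-ball, and {\it topologically slice} if it bounds a locally flat one. Ribbon knots are slice, and the Slice-Ribbon Conjecture asks for the converse.

The pretzel knot $K=P(p_1,\dots,p_n)$ is {\it odd} if $n=2g+1$ and all the twist parameters $p_l$ are odd. The parameters are ordered cyclically. A flype carries a parameter $\pm1$ past its neighbor, and neighboring parameters $1,-1$ can be erased. We therefore always assume that $1$ and $-1$ do not both occur, and we say that $K$ has {\it single-twists} if one of them does.

If a canceling pair $p,-p$ is adjacent, possibly after flypes, a {\it simple ribbon move} deletes it. The result is concordant to $K$, and if it is ribbon then so is $K$. We call $K$ {\it reduced} if no such move is available. Reordering the parameters produces a {\it mutant} of $K$, with the same double branched cover.

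Lisca \cite{Li} proved the conjecture for 2-bridge knots, and Greene and Jabuka \cite{GJ} for odd, 3-stranded pretzel knots. Bryant \cite{Br}, building on these papers and on Long \cite{Lo}, proved that a slice, odd, 5-stranded pretzel knot without single-twists is a mutant of a ribbon knot. Lecuona \cite{Le} studied pretzel knots with an even parameter, and Lecuona and Wand \cite{LW} studied fibered ones. These results rest on the double branched cover, so they do not see the order of the parameters.

The order does matter. Twisted Alexander polynomials show that $P(3,5,-3,-5,7)$ \cite{HKL} and many 4-stranded examples \cite{Mi} are not slice, although they have ribbon mutants. Aceto, Kim, Park and Ray \cite{AKPR} used 3-fold covers to do the same for the links $P(p,q,-p,-q)$.

\section{Results}

We call the following lists, and their negatives, {\it cores}:
\[
(r),\qquad (1,b,-b-4)\ \text{ with $b\ge1$ odd},\qquad (1,1,1,1,-3,-3,-3).
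\]
The corresponding {\it core knots} are ribbon. They are the unknot, a family of 2-bridge knots \cite{Li,GJ}, and $10_{75}$ (see \cite{LW}).

\begin{theorem}\label{t1}
Let $K$ be an odd pretzel knot with single-twists and any number of strands. Then $K$ is slice if and only if flypes and simple ribbon moves reduce it to a core knot. In particular, if $K$ is slice then $K$ is ribbon.
\end{theorem}

Compared with \cite{Br}, this treats the knots excluded there, allows any number of strands, and replaces ``mutant ribbon'' by ``ribbon''. It follows at once from the next two theorems.

\begin{theorem}\label{t2}
Up to order, the parameters of a slice, odd pretzel knot consist of a core and canceling pairs.
\end{theorem}

\begin{theorem}\label{t3}
Let $K$ be an odd pretzel knot with single-twists whose parameters consist of a core and canceling pairs. If $K$ is topologically slice, then flypes and simple ribbon moves reduce it to a core knot.
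\end{theorem}

For example, $P(1,3,5,-3,-5)$ and $P(1,1,1,1,-3,5,-3,-3,-5)$ are not topologically slice, though both have ribbon mutants. Our proof of Theorem \ref{t3} needs a single-twist. For knots without one, we obtain only the conclusion of Theorem \ref{t2}.

Theorem \ref{t2} is a preparatory step. It uses the coset obstruction of Greene and Jabuka, now called cubiquity \cite{GO}. The main new ingredient is the Loop Condition of Section \ref{sloop}. It is built from the higher-order Alexander modules of Cochran, Orr and Teichner \cite{COT} and from Milnor's duality for torsion \cite{Mil,CF}. The leading coefficient of the torsion that appears in it is the sutured torsion studied by Goda and Sakasai \cite{GS}.

\section{Plumbings and the Coset Condition}

Let $K$ be a slice, odd pretzel knot with $g\ge1$. Its signature vanishes. By \cite[Theorem 1 and Lemma 1]{Br}, after mirroring, its parameters are $-a_0,\dots,-a_g,d_1,\dots,d_g$ with $a_i,d_j>0$, and its double branched cover bounds a positive definite star-shaped plumbing. The central vertex $v_0$ has weight $g+1$. There is one leg consisting of $a_i-1$ vertices of weight $2$ for each $i$, and one leg consisting of a vertex $v_j$ of weight $d_j$ for each $j$.

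By \cite[Section 3]{GJ} (see also \cite[Sections 5 and 6]{Br}), the plumbing lattice embeds with finite index in $\Z^{a_0+\dots+a_g}$ so that every coset contains a vector with all entries $\pm1$. The index is odd, so every coset also contains a vector with entries in $\{0,1\}$.

Give $\Z^{g+1}$ the inner product $\langle x,y\rangle=\sum a_ix_iy_i$.

\begin{lemma}\label{lcoset}
There are pairwise orthogonal $x_1,\dots,x_g\in\Z^{g+1}$, each with entry sum $1$ and with $\langle x_j,x_j\rangle=d_j$, whose span $\Lambda$ satisfies the following.

\smallskip\noindent{\bf Coset Condition.} For any intervals $J_i$ of length $a_i$ with integer endpoints, there are $\tau\in\Z$ and $y\in\Lambda$ with $\tau-a_iy_i\in J_i$ for all $i$.
\end{lemma}

\begin{proof}
A chain of weight-2 vertices of even length $a_i-1$ embeds as $e_1-e_2,\dots,e_{a_i-1}-e_{a_i}$, and different chains use disjoint blocks of coordinates. The remaining coordinates serve as blocks for the $a_i=1$. Each $v_j$ is constant on blocks, and $x_j$ is the list of these constants.

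Let $c$ list the block sums of $v_0$, so that $c\cdot x_j=1$. Modulo $2$, the $x_j$ and $z=(1,\dots,1)-\sum x_j$ form an orthonormal basis. Hence $c\equiv\sum x_j+\epsilon z$. The entry sum of $c$ is congruent to $v_0\cdot v_0=g+1$, so $\epsilon=1$ and every block sum is odd. Thus $v_0$ has exactly one nonzero entry in each block, and we may take $c=(1,\dots,1)$. The Coset Condition is the statement about $\{0,1\}$-vectors, expressed in block sums.
\end{proof}

\section{The Alexander Module and the Mesh}\label{smesh}

In Sections \ref{smesh}, \ref{sloop} and \ref{sthree}, $K$ is reduced and topologically slice. Its parameters consist of a core and at least one canceling pair, and $s\ge1$ of them equal $1$. We will reach a contradiction.

Write $p_l=2k_l+1=2m_l-1$ and $\hat e=\sum1/p_l$. According to the core, $\hat e$ is $1$, $1+\frac1b-\frac1{b+4}$, or $3$. So $\hat e\ge1$, and $\hat e\in\{\frac95,3\}$ if $s\ge2$.

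Let $x_l$, $l\in\Z/n$, be the Wirtinger generators of the top arcs, and put $y_l=x_{l-1}x_l^{-1}$. Eliminating the other generators gives
\[
\pi_1(S^3-K)=\langle x_l,\,h\mid h=y_l^{k_l}x_{l-1}y_l^{-k_l}x_l\ \text{ for all } l\rangle .
\]
It follows that $(t+1)\Delta_K\doteq\prod(m_l-k_lt)-\prod(k_l-m_lt)$. So $\Delta_K$ has degree $2g$ and leading coefficient $\pm\prod m_l$. A canceling pair $\pm(2k+1)$ contributes the factor $((k+1)t-k)(kt-k-1)$. The core $(1,b,-b-4)$ contributes the same factor with $k=(b+1)/2$.

Such a factor occurs with $k\ge2$. Otherwise all parameters other than $1$ would be $\pm3$, apart from at most one $-5$, and $K$ would not be reduced.

Let $E$ be the exterior of a slice disk and $\A=H_1(E;\Q[t^{\pm1}])$. This is a finite-dimensional vector space on which $1-t^2$ is invertible. There is a natural map $\pi_1E\to\Gamma=\A\rtimes\Z$, and we write elements of $\Gamma$ as $X^ut^j$. After conjugating, $h\mapsto t^2$ and $x_l\mapsto X^{2\phi_l}t$. Put $\theta_l=\phi_{l-1}-\phi_l$ and $\chi_l=\phi_l-k_l\theta_l$. The relations become
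\begin{equation}\label{erel}
\phi_{l-1}+k_l\theta_l=-t\chi_l,\qquad\text{or equivalently}\qquad \phi_{l-1}+\phi_l=\tfrac{t-1}{t+1}\,p_l\theta_l .
\end{equation}
The span $\B$ of the $\theta_l$ is the image of the rational Alexander module of $K$, and it contains the $\phi_l$. As usual, $\dim\B=g$, and the primitive integral characteristic polynomial $F$ of $t$ on $\B$ satisfies $\Delta_K\doteq F(t)F(t^{-1})$. Also, $\operatorname{Hom}(\B,\Q)$ is a metabolizer for the Seifert form of the standard surface.

\subsection*{The mesh}
Write $K=P(p_1,\dots,p_N,1,\dots,1)$, where $N=n-s$. The {\it mesh} is the square grid $\Z^2$ modulo $(i+N,j)=(i,j+s)$, with edges oriented rightward and upward. For $1\le i\le N$, the vertex $v=(i,j)$ has parameter $p_i$ and {\it angle} $\theta_v=(-t)^j\theta_i$. Its incoming horizontal and vertical edges have {\it directions} $(-t)^j\phi_{i-1}$ and $(-t)^j\chi_i$. By \eqref{erel}, the four directions at a vertex are
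\begin{equation}\label{evertex}
\text{in: horizontal }\phi,\ \text{vertical }\phi-m\theta;\qquad\quad
\text{out: vertical }\phi+k\theta,\ \text{horizontal }\phi-\theta .
\end{equation}
These rules are symmetric under reversing all edges, which exchanges $t$ and $t^{-1}$.

A {\it cut} $\C$ is the set of edges leaving a nonempty proper set of vertices that is closed under moving left and down. It consists of $N$ vertical and $s$ horizontal edges, in cyclic order. Reading each horizontal edge as a parameter $1$ gives a flyped diagram of $K$, which we call the {\it row} of $\C$.

In a row, $\chi_l$ denotes the direction of the $l$th edge. For a vertical edge, $\theta_l$ is the angle at its head, and for a horizontal edge, $\theta_l=-t\chi_l-\chi_l$. These data satisfy \eqref{erel} for the flyped diagram. The $\theta_l$ span $\B$, and so do the differences of the $\chi_l$.

If both incoming edges of $v$ lie in $\C$, replacing them by the outgoing edges gives a cut $\C+v$. This {\it step} moves a $1$ past the parameter of $v$. Moving one $1$ past all $N$ other parameters shifts $\C$ up by one level.

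\begin{lemma}\label{liso}
In every row, $\sum_l\theta_l\otimes\chi_l=0$ in $\B\otimes\B$. Moreover:
\begin{itemize}
\item[(a)] If $\sum z_l=0$ and $\sum z_l\chi_l=0$, then $z_l=f(\theta_l)$ for some $f\in\operatorname{Hom}(\B,\Q)$, and $\sum p_lz_l^2=0$.
\item[(b)] If $\sum c_l\theta_l=0=\sum c_l'\theta_l$, then $\sum c_lc_l'/p_l=\hat e^{-1}\bigl(\sum c_l/p_l\bigr)\bigl(\sum c'_l/p_l\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
In the initial diagram, $\sum f(\theta_l)f'(\chi_l)$ is the Seifert form, up to sign and transposition. So the tensor vanishes there. A step changes only two of its terms, and by \eqref{evertex} their sum is $m(\theta-t\theta)\otimes\phi-m\theta\otimes\theta$ both before and after.

Since $2\chi_l=\phi_{l-1}+\phi_l-p_l\theta_l$, the symmetric part of this identity is $\sum p_l\theta_l\otimes\theta_l=0$. The vectors $(f(\theta_l))$ form a $g$-dimensional space inside the $g$-dimensional space of solutions $z$, which proves (a). The vectors $(p_lf(\theta_l)+\gamma)$, $\gamma\in\Q$, are relations among the $\theta_l$. They form a space of dimension $g+1$ because $\hat e\ne0$, so they are all the relations. This gives (b).
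\end{proof}

\begin{lemma}\label{lind}
In every row the following hold.
\begin{itemize}
\item[(a)] The angles of the negative parameters are linearly independent. So are the angles of any one or two parameters $\ge3$.
\item[(b)] If $1,p,-3,-3,p'$ are consecutive and $p,p'\notin\{1,3\}$, the last four angles span a space of dimension at least $3$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{liso}(b), using Cauchy--Schwarz and $\hat e\ge1$ for the second claim.

Suppose (b) fails. By (a), $p,p'\ge5$, so $e_0=\frac13+\frac1p+\frac1{p'}$ lies in $(0,1)$. The differences of the five directions span the same plane as the four angles. So the solutions $z$ in Lemma \ref{liso}(a) supported on these five entries form a plane $Z$, isotropic for $\sum p_lz_l^2$.

Every relation $c$ among the four angles annihilates $Z$. Hence on the five entries it has the form $(p_lz_l+\gamma)$ with $z\in Z$, and $\sum c_l^2/p_l=e_0^{-1}(\sum c_l/p_l)^2$. As $e_0\neq\hat e$, comparison with Lemma \ref{liso}(b) shows that both sums vanish. So these relations form a Lagrangian plane in $\Q^4$, for the form $\sum c_l^2/p_l$, that is orthogonal to $(1,1,1,1)$. The plane therefore contains this vector, which gives $\frac1p+\frac1{p'}=\frac23$. This is a contradiction.
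\end{proof}

Let $\Fut(\C)\subset\B$ be the group generated by differences of directions of edges in or above $\C$. Define $\Past(\C)$ in the same way, using edges in or below $\C$. For a step at $v$, put
\[
d^+(v)=[\Fut(\C):\Fut(\C+v)],\qquad d^-(v)=[\Past(\C+v):\Past(\C)].
\]
These numbers may depend on $\C$. By \eqref{evertex}, both quotients are cyclic, generated by $\theta_v$, and killed by $m_v$.

\begin{lemma}\label{lindex}
We have $d^+(v)d^-(v)=|m_v|$ at every step. Over $N$ steps that shift a cut up by one level, $\prod d^+=|F(0)|$, and $\prod d^-$ is the absolute value of the leading coefficient of $F$.
\end{lemma}

\begin{proof}
The group $L=\Fut(\C)$ is a finitely generated $\Z[t]$-module spanning $\B$. So $\prod d^+=|L/tL|=|F(0)|$, and symmetrically for $d^-$. Hence $\prod d^+d^-=\prod|m_l|$. Every step belongs to such a sequence, so it suffices to show that $d^+d^-$ divides $m_v$.

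Fix a prime $\ell$. Choose linear maps $f,f':\B\to\Q_\ell$, integral on $\Fut(\C+v)$ and on $\Past(\C)$ respectively, such that $f(\theta_v)$ and $f'(\theta_v)$ have the same denominators as $1/d^+$ and $1/d^-$. Let $\chi_0$ be the horizontal direction entering $v$. Lemma \ref{liso} gives $\sum f(\theta_l)f'(\chi_l-\chi_0)=0$. The term of the $1$ preceding $v$ vanishes, and all other terms are integral except possibly that of $v$, which is $-m_vf(\theta_v)f'(\theta_v)$. So this term is integral too.
\end{proof}

\section{Torsion and the Loop Condition}\label{sloop}

Let $\K$ be the fraction field of $\mathbb C[\A]$. It has the automorphism $\sigma(X^u)=X^{tu}$ and the conjugate-linear involution $\overline{X^u}=X^{-u}$. We write $X^u=e^{iu}$ and use trigonometric notation. The skew Laurent ring $R=\K[t^{\pm1};\sigma]$ is a principal ideal domain. Put
\[
\sa_l=\sin(m_l\theta_l)/\sin\theta_l,\qquad \sb_l=\sin(k_l\theta_l)/\sin\theta_l ,
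\]
with $\sa_l=1$ and $\sb_l=0$ when $p_l=1$. We use the same notation for vertices.

Take Fox derivatives of the presentation, delete the column of $h$, and multiply rows and columns by elements of $\A\subset\Gamma$. The result presents the module $\M=H_1(S^3-K,h;R)$, with generators $U_l$ and relations
\begin{equation}\label{efox}
\sa_lU_{l-1}-\sb_lU_l=-t(\sa_lU_l-\sb_lU_{l-1}).
\end{equation}
The determinant of the coefficient matrix of $t$ is $\pm D$, where $D=\prod\sa_l$.

These relations have a geometric meaning. The {\it line} in $\K^2$ with direction $\chi$ and {\it offset} $W$ is $-x\sin\chi+y\cos\chi=W$. The lines with directions $\phi_{l-1},\phi_l$ and offsets $U_{l-1},U_l$ meet in a point. The lines through this point with directions $\chi_l$ and $\phi_{l-1}+k_l\theta_l$ have offsets $\sa_lU_l-\sb_lU_{l-1}$ and $\sa_lU_{l-1}-\sb_lU_l$.

So a $\K$-linear functional on $\M$ assigns to each edge of the mesh a line with the given direction, in such a way that the four lines at each vertex are concurrent. The $n$ offsets on any cut are free coordinates. A step at $v$ rotates two lines through the angle $k_v\theta_v$ about their intersection.

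\subsection*{Shifts}
A linear map $f:\A\to\Q_\ell$ gives a homomorphism $\alpha(u)=2\pi\{f(u)/2\}\in\mathbb R/2\pi\Z$, where braces denote the $\ell$-adic fractional part. We call $\alpha$ a {\it shift}. It acts on $\K$ by $X^u\mapsto e^{i\alpha(u)}X^u$, written $c\mapsto c^\alpha$. We say that $\alpha$ is {\it trivial} on $u$ if $\alpha(u)\in\pi\Z$, that is, if $f(u)\in\Z_\ell$. The {\it order} of $\alpha(u)$ is taken modulo $\pi$.

The shift is {\it stable} if $f\circ t^j\to0$ as $j\to+\infty$, and {\it unstable} if this holds as $j\to-\infty$.

If $\ell$ divides $d^+(v)$, there is a stable shift that is trivial on $\Fut(\C+v)$ and has $f(\theta_v)=1/\ell$. Indeed, start with any such $f$ on $\B$. The sequence $f\circ t^j$, $j\ge0$, is bounded. So $f$ is the sum of a stable part and a part on which $t$ has unit eigenvalues. The second part is a limit of a subsequence of the $f\circ t^j$, so it is integral on all differences of directions and can be discarded. Then rescale by a unit and extend stably to $\A$. Symmetrically, primes dividing $d^-(v)$ give unstable shifts trivial on $\Past(\C)$.

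Fix a stable shift $\alpha$ and an unstable shift $\beta$, possibly for different primes. Let $Y$ be an $R$-module of finite dimension over $\K$. For each $c\in\K$, the shift $\alpha$ fixes $\sigma^jc$ when $j\gg0$. So there is a unique $\alpha$-semilinear automorphism $\tilde\alpha$ of $Y$ that, for each $y\in Y$, fixes $t^jy$ when $j\gg0$. Define $\tilde\beta$ in the same way with $j\ll0$. The commutator $H_Y$ of $\tilde\alpha$ and $\tilde\beta$ is $\K$-linear and natural in $Y$.

Put
\[
[c]=\frac{c\,c^{\alpha\beta}}{c^\alpha c^\beta},\qquad [\![c]\!]=\prod_{j\in\Z}[\sigma^jc].
\]
Only finitely many factors differ from $1$. The homomorphism $[\![\,\cdot\,]\!]$ is $\sigma$-invariant, kills monomials, and commutes with the involution. A rank-one computation shows that $\det H_Y=[\![c]\!]$, where $c$ is the determinant of $t$ in any basis of $Y$. We write $H=H_\M$.

\begin{lemma}[Loop Condition]\label{lloop}
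The characteristic polynomial of $H$ is $(x-1)^3\Phi\Phi^*$, where $\Phi\in\K[x]$ is monic and $\Phi^*$ is the monic multiple of $x^{\deg\Phi}\overline\Phi(1/x)$. The product $\mu$ of the roots of $\Phi$ has the following properties.
\begin{itemize}
\item[(a)] It is a quotient of two Laurent polynomials with the same Newton polytope.
\item[(b)] Along every hypersurface $X^u=\zeta$ with $\zeta$ a root of unity, the order of $\mu$ has the same parity as the order of $\prod_v[\sa_v]$. The product is over all vertices of the mesh.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M=\partial E$ be the zero-surgery on $K$. By \cite[Section 2]{COT}, the homology modules of $E$ and $M$ with coefficients in $R$ are torsion, hence finite-dimensional over $\K$. The $H_0$ terms vanish because $\B\ne0$. Write $Y^*$ for the conjugate-linear dual of $Y$. Poincar\'e duality and universal coefficients give $H_3(E)=0$ and an exact sequence
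\[
0\to H_2(E)\to H_1(E)^*\to H_1(M)\to H_1(E)\to H_2(E)^*\to0 .
\]
Let $Y$ be the image of $H_1(M)$ in $H_1(E)$. The composition factors of $H_1(M)$ are those of $Y$ and $Y^*$. The module $\M$ has in addition only those of $R/R(t^2-1)$ and $R/R(t-1)$, on which the commutator is the identity. Take $\Phi$ to be the characteristic polynomial of $H_Y$. The formula for $\det H_Y$ gives (a).

For (b), we use Reidemeister torsion over the skew field of fractions of $R$ (see \cite{Fr}, and \cite{FNOP} for topological manifolds). Apply $[\![\,\cdot\,]\!]$ to the leading and trailing coefficients in $t$. This defines homomorphisms $\mathrm L$ and $\mathrm T$ on the units of the skew field, trivial on $\pm\Gamma$, with $\mathrm L(\bar z)=\overline{\mathrm T(z)}$.

The torsion $\tau(M)$ is the Dieudonn\'e determinant of \eqref{efox}, divided by the factors for $h$ and a meridian. So $\mathrm L(\tau(M))=[\![D]\!]=\prod_v[\sa_v]$. Duality gives $\tau(M)=\tau(E)\overline{\tau(E)}$, and therefore $[\![D]\!]=\mathrm L(\tau(E))\,\overline{\mathrm T(\tau(E))}$.

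Up to units of $R$, the torsion $\tau(E)$ is the alternating product of the orders of the $H_i(E)$. So $\mathrm T(\tau(E))/\mathrm L(\tau(E))=(\mu_1/\mu_2)^{\pm1}$, where $\mu_i=\det H_{H_i(E)}$. The exact sequence gives $\mu=\mu_1\bar\mu_2$. An element and its conjugate have the same order along the hypersurfaces in (b), and the claim follows.
\end{proof}

\subsection*{Computing $H$}
Suppose that $\C'$ lies above $\C$, that $\beta$ is trivial on $\Past(\C)$, and that $\alpha$ is trivial on $\Fut(\C')$. Then $\beta$ is trivial on the direction of every edge in or below $\C$, since it vanishes on those far below. Hence $\tilde\beta$ fixes the offsets on $\C$, up to the signs that come from turning a direction through $\pi$. The same holds for $\tilde\alpha$ on $\C'$.

So the eigenvalues of $H$ are those of the following loop, or of its inverse. Carry the lines from $\C$ to $\C'$. Carry them back with directions shifted by $\alpha$, forward with directions shifted by $\alpha+\beta$, and back with directions shifted by $\beta$.

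Only vertices between the two cuts contribute to $\prod[\sa_v]$. Translations of the plane are fixed by $H$. The characteristic polynomial of $H$ is fixed by the involution, so by the Loop Condition the eigenvalues are closed under inversion. The number of eigenvalues different from $1$ is even.

\begin{lemma}\label{lodd}
If an odd prime divides one of $d^\pm(v)$, the other equals $1$. The odd parts of $d^\pm(v)$ do not depend on the cut.
\end{lemma}

\begin{proof}
If the first claim fails, take $\C'=\C+v$, with $\alpha(\theta_v)$ and $\beta(\theta_v)$ of prime order, one of them odd. Inverting that shift if necessary, we may assume that $\alpha+\beta$ is nontrivial on $\theta_v$. The loop fixes the intersection point at $v$, so $H=1$ and $\mu=1$. But $[\sa_v]=1/[\sin\theta_v]$ has odd order along $\theta_v=0$, contrary to Lemma \ref{lloop}(b).

For the second claim we may assume $s\ge2$, since for $s=1$ the cut is determined by $v$. It suffices to compare $\C$ with $\C+v'$ when steps at both $v$ and $v'$ are available. Suppose that the $\ell$-part of $d^-(v)$ drops, with $\ell$ odd. By Lemma \ref{lindex}, $\ell$ divides $d^-(v)$ at $\C$ and $d^+(v)$ at $\C+v'$. Take $\C'=\C+v+v'$, and choose $\alpha,\beta$ whose linear maps both equal $1/\ell$ on $\theta_v$.

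The two steps involve disjoint pairs of lines, so again $H=1$. Hence $[\sin\theta_v][\sin\theta_{v'}]$ is a square. The first factor has odd order along exactly two values of $\theta_v$ modulo $\pi$, one of which is $0$. So $\theta_{v'}=\rho\theta_v$, and comparing the densities of these hypersurfaces gives $\rho=\pm1$.

Let $p,m$ and $p',m'$ belong to $v$ and $v'$. In the row of $\C$, each of $m\theta_v$ and $m'\theta_{v'}$ is the difference of the two incoming directions. So Lemma \ref{liso}(a) gives $m'^2m+m^2m'=0$, that is, $m'=-m$. Lemma \ref{liso}(b) then gives
\[
\hat e=\frac{(\rho p'-p)^2}{pp'(p+p')}\in\Bigl\{\frac2{4m^2-1},\ \frac{8m^2}{4m^2-1}\Bigr\}.
\]
Neither value is $\frac95$ or $3$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

We use Lemma \ref{lcoset}. If some $x_j$ is a coordinate vector $e_i$, then $d_j=a_i$ and the other vectors have $i$th entry zero. Deleting $x_j$ and the $i$th coordinate removes a canceling pair and preserves the Coset Condition. So assume that no $x_j$ is a coordinate vector. Then every $x_j$ has entries of both signs. We must show that the remaining parameters form a core. Call an index $i$ {\it light} if $a_i=1$.

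\smallskip\noindent{\bf Claim.} For any two distinct indices, named $p$ and $q$ in a suitable order, some $x_j$ equals $e_p+e_r-e_q$ with $r\ne q$ light. Here $r=p$ is allowed.
\smallskip

Apply the Coset Condition with $J_p=[-a_p,0]$ and $J_q=[1,1+a_q]$. For the other indices take $J_i=[0,1]$ if $i$ is light, and $J_i=[-1,a_i-1]$ if not. The resulting vector $y=\sum\lambda_jx_j$ is nonzero. If $\tau\ge2$ its entries are nonnegative, and if $\tau\le-1$ they are nonpositive.

We first exclude nonnegative $y$; the nonpositive case is symmetric. By Bessel's inequality,
\[
\sum_iy_i=\sum_j\lambda_j=\sum_iy_i\sum_j\frac{a_ix_{ji}}{d_j}\le\sum_iy_i\sum_j\frac{a_ix_{ji}^2}{d_j}\le\sum_iy_i .
\]
So whenever $y_i>0$, all $x_{ji}$ lie in $\{0,1\}$, and the sum of $a_i/d_j$ over those $j$ with $x_{ji}=1$ is $1$. Each such $j$ has $\lambda_j\ge1$. There are therefore at most $y_i$ of them, and one satisfies $d_j\le a_iy_i$.

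This $x_j$ has a negative entry at an index $i'$, where necessarily $y_{i'}=0$. It also has a positive entry at an index $i''\ne i$. So $a_iy_i\ge a_i+a_{i'}+a_{i''}$, and
\[
\max J_i+a_{i'}+a_{i''}\le\tau\le\min J_{i'}+a_{i'} .
\]
This forces $i=p$, $i'=q$, $a_{i''}=1$ and $\tau\ge2$. But then $y_{i''}>0$, and the same argument forces $i''=p$, a contradiction.

Thus $\tau\in\{0,1\}$ and $y$ has entries of both signs. Up to sign and exchanging $p$ and $q$,
\[
y=\kappa e_p-e_q+\sum_{i\in T}e_i .
\]
Here $T$ is a set of other light indices, $\kappa\in\{1,2\}$, and $\kappa=2$ only if $p$ is light.

Write $y$ as a sum of $\sum|\lambda_j|$ vectors $u=\pm x_j$. Each satisfies $\sum a_iu_i(y_i-u_i)\ge0$. So either $u_i\in\{0,y_i\}$ for all $i$, or else $\kappa=2$, $u_p=1$, and the only other exception is at most one entry $\pm1$ at a light index outside the support of $y$.

Exactly one summand $u$ has $u_q=-1$. If it is the only summand, then $y$ has entry sum $1$ and is of the required form. Otherwise another summand has its negative entry outside the support of $y$. This entry must be canceled by an entry $+1$ of $u$ at a light index $r$. Since $u$ has entry sum $\pm1$, we get $u=e_p+e_r-e_q$. This proves the Claim.

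\smallskip
Each $x_j$ serves at most two pairs of indices, and serves two only if it has two distinct light positive entries. So $\binom{g+1}2\le2g$, and $g\le3$.
\begin{itemize}
\item If $g=0$, the list is $(r)$.
\item If $g=1$, then $x_1=2e_p-e_q$ with $p$ light, and the list is $(-1,-b,b+4)$.
\item If $g=2$, we may take $x_1=e_1+e_2-e_0$ with $1,2$ light. Then $x_2$ is $2e_1-e_2$ or $e_1+e_0-e_2$, up to exchanging $1$ and $2$. Neither is orthogonal to $x_1$.
\item If $g=3$, each vector serves two pairs and no pair is served twice. An index that is not light would lie in an even number of served pairs, but it lies in three. So all $a_i=1$ and all $d_j=3$.
\end{itemize}
This completes the proof. \qed

\section{Proof of Theorem \ref{t3}}\label{sthree}

Simple ribbon moves preserve the hypotheses. After making all of them and mirroring, it suffices to contradict the standing assumptions of Section \ref{smesh}.

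Consider vertices $v,w_1,\dots,w_r,v'$ that are consecutive on a horizontal line and are crossed by successive steps, with $r+2\le N$. Suppose that $d^-(v)>1$ and $d^+(v')>1$. Let $p,m,\theta$ belong to $v$, and $p',m',\theta'$ to $v'$. Choose $\beta$ trivial on the past of the first cut, with $\beta(\theta)$ of prime order. Choose $\alpha$ trivial on the future of the last cut, with $\alpha(\theta')$ of prime order. We call these data a {\it passage}, and we call these primes the orders of $\beta$ and $\alpha$.

The loop of a passage moves only $r+3$ lines, so at most $r+1$ eigenvalues differ from $1$. Crossing $v$ or $v'$ is a rotation. We may therefore run the loop between the cut just after $v$ and the cut just before $v'$. There $\beta$ rotates the two lines at $v$ about their intersection through an angle $b$, and $\alpha$ rotates the two lines at $v'$ through an angle $a$. The angles $b$ and $a$ have the same prime orders as $\beta$ and $\alpha$.

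By \eqref{evertex}, if $w_j$ has parameter $-3$, then modulo $\pi$ the value of $\alpha$ on its incoming horizontal direction is twice the value on its outgoing one. The symmetric statement holds for $\beta$.

We will use the following observation. If $\alpha$ is nontrivial on the horizontal edge leaving $v$, then $\alpha$ is nontrivial on $m\theta$, while $\beta$ is trivial on it. Hence:
\begin{equation}\label{efour}
[\sa_v]=1/[\sin\theta]\ \text{ has odd order along exactly four values of $\theta$ modulo $\pi$, including $0$.}
\end{equation}

\begin{lemma}\label{lzero}
If $r=0$, then $\theta'=\theta$ and $p+p'=-4$.
\end{lemma}

\begin{proof}
At most one eigenvalue differs from $1$, so none does, and $\mu=1$. Statement \eqref{efour} holds for $v$ and, symmetrically, for $v'$. Lemma \ref{lloop}(b) forces $\theta'=\rho\theta$, and comparing densities gives $\rho=\pm1$.

The three incoming directions are $\phi$, $\phi-m\theta$ and $\phi-(1+\rho m')\theta$. They satisfy the relation with coefficients $(m-1-\rho m',\,1+\rho m',\,-m)$. Lemma \ref{liso}(a) gives $m+m'=-\rho$. If $\rho=-1$ then $p+p'=0$, which is impossible since $K$ is reduced.
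\end{proof}

\begin{lemma}\label{lone}
If $r=1$ and $w_1$ has parameter $-3$, then $\theta_{w_1}$ is not in the span of $\theta$ and $\theta'$.
\end{lemma}

\begin{proof}
Suppose that it is. By Lemma \ref{lind}(a), $A=m\theta$ and $B=m'\theta'$ are linearly independent. Put $x=-\theta_{w_1}$ and $\Omega=A+B-2x$. Modulo $\pi$, the shift $\alpha$ sends $(x,A,B)$ to $(x-a,A-2a,B)$, and $\beta$ sends it to $(x+b,A,B+2b)$. Both fix $\Omega$.

Put the origin at $w_1$. Use as coordinates the offsets of the vertical line leaving $v$ and the vertical line entering $v'$. By the law of sines, the two rotations act by
\[
G_b=\begin{pmatrix}\frac{\sin x}{\sin(x+b)}&0\\[3pt] \frac{\sin b\,\sin(\Omega-A)}{\sin A\,\sin(x+b)}&1\end{pmatrix},\qquad
G_a=\begin{pmatrix}1&-\frac{\sin a\,\sin(\Omega-B)}{\sin B\,\sin(x-a)}\\[3pt] 0&\frac{\sin x}{\sin(x-a)}\end{pmatrix}.
\]
Modulo translations the loop is $(G_b^\alpha G_a)^{-1}G_a^\beta G_b$. It has determinant $1$, and multiplying out gives its trace as
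\[
2-4\sin^2a\,\sin^2b\,\sin^2\Omega\,/\,\Pi,\qquad \Pi=\sin A\,\sin(A-2a)\,\sin B\,\sin(B+2b).
\]
By the Loop Condition, its eigenvalues are $\mu^{\pm1}\in\K$. So either $\Omega=0$, or
\[
Q=\sin^2a\,\sin^2b\,\sin^2\Omega-\Pi
\]
is a square. Write $\Omega=\xi A+\xi'B$. We show that $\Omega\in\{0,\pm A,\pm B\}$, so assume $\Omega\ne0$.

If both orders are odd, the quadratic part of $Q$ at the origin must be degenerate. This means $\cot a\cot b=-\xi\xi'$. That cannot hold for both $\alpha$ and its inverse. By symmetry we may therefore take $a=\pi/2$, so that
\[
Q=\sin^2b\,\sin^2\Omega+\sin^2A\,\sin B\,\sin(B+2b).
\]
\begin{itemize}
\item Suppose $\xi\xi'\ne0$. The factors $\sqrt Q\pm\sin b\sin\Omega$ are coprime, and they have the form $g_\pm(A)h_\pm(B)$. Their difference is $2\sin b\,\sin(\xi A+\xi'B)$. So $g_+$ and $g_-$ are linear combinations of $e^{\pm i\xi A}$, and hence squarefree. They cannot be coprime with product $\sin^2A$.
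\item Suppose $\xi'=0$. As a function of $B$, the polynomial $Q$ has double roots only if $\sin^2\xi A/\sin^2A$ is constant. So $\xi=\pm1$.
\item Suppose $\xi=0$. As a function of $A$, it has double roots only if $\sin B\,\sin(B+2b)=-\sin^2b\,\sin^2\xi'B$. So $\xi'=\pm1$.
\end{itemize}

Up to symmetry, we now have a relation $jA+2\theta_{w_1}+B=0$ with $j\in\{0,1,2\}$. On the directions of the consecutive parameters $1,p,-3,p'$, it has coefficients $(j,-j,1,-1)$. Lemma \ref{liso}(a) gives $p'=3-j^2(p+1)$. Since $K$ is reduced and $|m|,|m'|>1$, we have $|p|,|p'|\ge5$. So $j\ne0$.

On angles the relation has coefficients $c=(jm,2,m')$. Lemma \ref{liso}(b) requires $\sum c_l^2/p_l\le(\sum c_l/p_l)^2$. For $j=1$, put $z=\frac1p+\frac1{p'}\in[-\frac2{35},0)$. The inequality reads $\frac16+\frac z4\le(\frac13+\frac z2)^2$, which is false. For $j=2$, put $z=\frac1p+\frac1{2p'}$, so that $|z|\le\frac15$ and $|p'|\ge19$. The inequality reads $\frac{11}{12}+z-\frac1{4p'}\le(\frac56+z)^2$, which is also false.
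\end{proof}

\begin{lemma}\label{llong}
Suppose that $w_1$ and $w_r$ have parameter $-3$. Suppose also that either all the $w_j$ do, or else $\alpha$ and $\beta$ have order $2$ and vanish on the angles of those that do not.

Let $\eta:\A\to\mathbb R$ be linear. If $\eta$ vanishes on $\theta$, on $\theta'$, and on the angles of the $w_j$ with parameter other than $-3$, then it vanishes on all the $\theta_{w_j}$.
\end{lemma}

\begin{proof}
Suppose not. Give $\K$ the non-archimedean absolute value with $|X^u|=e^{\eta(u)}$ that is trivial on $\mathbb C$. It is preserved by shifts. Note that the vertical lines entering $w_r$ and $v'$ have different directions, by Lemma \ref{liso}(a), since $p'\ne3$.

\smallskip\noindent{\bf Step 1: exactly one eigenvalue of $H$ has absolute value greater than $1$.}
Let $U_0,\dots,U_r$ be the offsets of the horizontal lines between $v$ and $v'$. Put $C_j=\sb_{w_j}/\sa_{w_j}$, which is $2\cos\theta_{w_j}$ for the parameter $-3$. Then $|C_j|\ge1$, and $C=\prod C_j$ has $|C|>1$.

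Divide the vertical offsets at $w_j$ by $\sb_{w_j}$. Crossing $w_1,\dots,w_r$ is then given by $M_+M_-^{-1}$, where
\[
M_-U=\bigl(U_0,\ (U_j/C_j-U_{j-1})_j\bigr),\qquad M_+U=\bigl((U_{j-1}/C_j-U_j)_j,\ U_r\bigr).
\]
Both matrices are integral, with determinant $\pm1/C$, and their reductions to the residue field have corank one.

So each of the four crossings in the loop is $C$ times an integral matrix whose reduction has rank at most one. Its $2\times2$ minors have absolute value at most $|C|$. The rotations and changes of scale between the crossings are integral, with integral inverses. Hence the second exterior power of $H$ is bounded by $|C|^4$. It suffices to show that $|\operatorname{tr}H|=|C|^4$. This holds if, at each of the four turns of the loop, the residual image of one crossing is not killed by the next.

By symmetry, consider a turn at $v'$. Let $j_0$ be the last index with $|C_{j_0}|>1$. The residual kernel of $M_-$ is spanned by a vector with $U_j=0$ for $j<j_0$ and $U_{j_0}=1$. The incoming vertical offsets after $j_0$, including the one at $v'$, are zero. Rotate at $v'$, and solve backward from the outgoing vertical lines, with directions shifted by $\alpha$. This gives a new offset $U'_{j_0}$. The next crossing kills our vector exactly when $U'_{j_0}$ equals the residue of $\sb_{w_{j_0}}/\sb_{w_{j_0}}^\alpha$, which is $e^{\pm i\alpha(\theta_{w_{j_0}})}$.

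The element $U'_{j_0}$ is fixed by the involution. If $\alpha$ has odd order, or if $j_0=r$, then the residue is a non-real constant, so the two are different.

Otherwise $\alpha$ has order $2$ and is trivial on the edges at $w_j$ for all $j<r$. We must then check that the $j_0$th horizontal line moves. The vertical lines entering $w_r$ and $v'$ are distinct and pass through the origin, while the horizontal line entering $w_r$ misses it. So the intersection points at $w_r$ and $v'$ are distinct. The rotation about the second point slides the first along its outgoing vertical line, and this displaces the horizontal line entering $w_r$. Going further back multiplies the displacement by the nonzero factors $C_j$. This proves Step 1.

\smallskip\noindent{\bf Step 2: at least four eigenvalues differ from $1$.}
Let $\lambda$ be the large eigenvalue. Then $\lambda^{-1}$ is the only small one. By Lemma \ref{lloop}(a), $|\mu|=1$, so $\lambda$ and $\lambda^{-1}$ are either both roots of $\Phi$ or both roots of $\Phi^*$. The involution exchanges $\eta$ with $-\eta$. Hence $\Phi$ has a large root for exactly one of $\pm\eta$. In particular, each of $\Phi$ and $\Phi^*$ has at least two roots different from $1$.

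\smallskip\noindent{\bf Step 3: both orders are odd.}
Suppose that $\alpha$ has order $2$. Among the edges of the shortened loop, it is nontrivial only on the two vertical edges entering $w_r$ and $v'$ and on the horizontal edge between them. Consider crossing $w_r$, turning at $v'$, and crossing back. On concurrent triples of lines, this agrees with rotating the two vertical lines through $\pi/2$ about their intersection. So it differs from that rotation by a map of rank at most one.

That rotation commutes with the earlier crossings and with the turn at $v$. Therefore $H-1$ has rank at most $2$, contrary to Step 2. The same argument applies to $\beta$.

\smallskip\noindent{\bf Step 4: conclusion.}
All the $w_j$ now have parameter $-3$, and $r\ge3$ by Step 2. Their angles are independent by Lemma \ref{lind}(a).

Suppose that these angles span a space of dimension at least $2$ modulo $\theta$ and $\theta'$. Then $\eta$ can be joined to $-\eta$ by a path of maps to which Step 1 applies. The absolute values of the roots of $\Phi$ vary continuously along the path, which contradicts Step 2.

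Otherwise $r=3$, and $\theta,\theta'$ are independent. Exactly four eigenvalues differ from $1$, and the two that are roots of $\Phi$ are mutually inverse. So $\mu=1$. But $\alpha$ has odd order, so \eqref{efour} applies, and $[\sa_v][\sa_{v'}]$ has odd order along $\theta=0$. Since $\sa_{w_j}=-1$, this contradicts Lemma \ref{lloop}(b).
\end{proof}

Lemmas \ref{lone}, \ref{llong} and \ref{lind} together show that there is no passage with $r\ge1$ in which every $w_j$ has parameter $-3$. Indeed, in such a passage the $\theta_{w_j}$ would not all lie in the span of $\theta$ and $\theta'$. This follows from Lemma \ref{lone} if $r=1$, from Lemma \ref{lind}(b) if $r=2$, and from Lemma \ref{lind}(a) if $r\ge3$. Lemma \ref{llong} excludes this.

\subsection*{Finding a passage}
The polynomial $F$ has a factor $(k+1)t-k$ or $kt-k-1$ with $k\ge2$. So both products in Lemma \ref{lindex} exceed $1$, and one of them has an odd prime factor. By symmetry, suppose that an odd prime divides $d^-(u)$ for some vertex $u$.

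Take the cut in which all the $1$'s immediately precede $u$, and move the last $1$ through the whole row. By Lemma \ref{lodd}, $d^-(u)>1$ and $d^+(u)=1$ for this cut. Let $v'$ be the first vertex in the row with $d^+>1$. Let $v$ be the last vertex before $v'$ with $|m|>1$. Then $d^-(v)>1$ by Lemma \ref{lindex}, and all vertices between $v$ and $v'$ have parameter $-3$.

This is a passage, so $r=0$. By Lemma \ref{lzero}, $\theta=\theta'$ and $\{p,p'\}=\{b,-b-4\}$ for some $b\ge3$. Lemma \ref{liso}(b) now gives $\hat e=1+\frac1b-\frac1{b+4}$. So the core is $(1,b,-b-4)$, and $s=1$. We call these two adjacent parameters the {\it core pair}.

\subsection*{Removing the core pair}
By \eqref{erel}, $\theta$ is an eigenvector of $t$, and all directions at the core pair are multiples of $\theta$. Put $\B'=\B/\Q\theta$, and delete the core pair from the diagram.

The shorter diagram, with the module $\B'$ of dimension $g-1$, satisfies \eqref{erel} and the tensor identity of Lemma \ref{liso}, and it has $\hat e=1$. So Lemmas \ref{liso}--\ref{lindex} apply to it. Its groups $\Past$ and $\Fut$ are the images of those of $K$. Its shifts pull back to shifts for $K$ that vanish on all directions at the core pair. In particular, the first claim of Lemma \ref{lodd} holds for it.

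The remaining parameters other than $1$ form canceling pairs. They are not all $\pm3$, since $K$ is reduced. So the previous construction applies to $\B'$. It produces a passage for $K$ in which each $w_j$ has parameter $-3$ or belongs to the core pair.

Suppose first that this passage avoids the core pair. Then $r=0$, and Lemma \ref{lzero} gives a second adjacent pair with equal angles, disjoint from the first. The two relations have disjoint supports, and each has $\sum c_l/p_l\ne0$. This contradicts Lemma \ref{liso}(b).

Suppose finally that the passage contains the core pair. The shift $\alpha$ is nontrivial on the horizontal edge entering $v'$ and vanishes at the core pair, and its value doubles at each $-3$ in between. So $\alpha$ has order $2$ and $w_r$ has parameter $-3$. Symmetrically, $\beta$ has order $2$ and $w_1$ has parameter $-3$.

There are thus at least two parameters $-3$ in the passage. By Lemma \ref{lind} for the shorter diagram, their angles in $\B'$ do not all lie in the span of the angles at $v$ and $v'$. So some linear map on $\B'$ vanishes at $v$ and $v'$ but not at every $w_j$. Pulling it back to $\B$ and extending it to $\A$ contradicts Lemma \ref{llong}. This proves Theorem \ref{t3}, and with it Theorem \ref{t1}. \qed

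\end{document}
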